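# Phase ordering and optimal relaxation rates for the O(N) Ginzburg–Landau flow with biased random initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove phase ordering for the time-dependent Ginzburg–Landau equation with $O(N)$ symmetry, $N\ge2$, on $\mathbb R^d$, $d\ge3$. The initial spins are independent and may point in any direction. They have either a strong bias, or an arbitrary nonzero bias and a small amplitude. The density of defects then decays as a stretched exponential, and the solution converges almost surely to a deterministic ground state. We establish the optimal rate $t^{-d/4}$, a Gaussian scaling limit, and the leading asymptotics of the magnetization and the energy. Previous ordering theorems for biased random data concern discrete symmetries and rely on monotonicity.

## 1. Introduction

We study the long-time behavior of the system
$$\partial_tu=\Delta u+(1-|u|^2)u,\qquad u:\mathbb R^d\times[0,\infty)\to\mathbb R^N,\tag{1}$$
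with spatially homogeneous random initial data. This is the standard model for a magnet that is quenched from a disordered state to zero temperature [2]. For $N\ge2$ its ground states form a sphere. A disordered state generates topological defects, such as vortex lines ($d=3$, $N=2$) or hedgehogs ($d=N=3$).

A bias in the initial data is expected to remove the defects and to select one ground state. Bray and Kissner [3] studied this problem in the limit $N=\infty$. Filipe, Bray, and Puri [9] treated finite $N$ by a Gaussian closure, which replaces $u$ by the direction of a Gaussian field whose ratio of mean to standard deviation grows like $t^{d/4}$. This approximation predicts ordering, followed by Gaussian fluctuations of size $t^{-d/4}$. To our knowledge, neither prediction has been proved for any finite $N\ge2$ once defects are allowed. We prove both for $d\ge3$, provided that the bias is strong or the initial amplitude is small.

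We briefly review the rigorous results. Fontes, Schonmann, and Sidoravicius [10] proved that the zero-temperature Ising dynamics fixates at a stretched exponential rate if the initial bias is strong enough. Morris [17] showed that the required bias vanishes as $d\to\infty$. Gheissari and Sly [11] recently obtained ordering from a strong bias at all subcritical temperatures in $d=2$. For the scalar Allen–Cahn equation with centered random data, scaling limits were derived in [13, 18]. On the deterministic side, the constant and periodic states of the Ginzburg–Landau equation are diffusively stable under localized perturbations [4, 7] and under uniformly small bounded ones [14].

These methods do not cover our problem. The system (1) preserves no order. Its ground states have no spectral gap, so a vanishing defect leaves behind a slowly decaying spin wave. Finally, the random data are neither localized nor uniformly close to a constant.

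### 1.1. Summary of results

- The probability of finding a defect in a given unit cube at time $t$ is eventually at most $\exp(-t^\sigma)$ (Theorem 2).
- The solution converges to a deterministic unit vector at the rate $t^{-d/4}$ (Theorem 4).
- The fluctuations converge to a solution of the heat equation with white noise initial data, which is nondegenerate for smooth spin distributions (Theorem 5).

Two cases remain open. The dimension $d=2$ is critical for our argument. We also do not treat an arbitrarily weak bias at fixed amplitude, a question that is unresolved even for the zero-temperature Ising dynamics [11].

### 1.2. Examples

Let $n$ be a unit vector, and let the spins have a density proportional to $e^{h\,\xi\cdot n}$ on the unit sphere. This describes independent spins in a magnetic field that is switched off at time zero. All our results apply for $h\ge h_0(d,N)$. By symmetry, the limit is $n$.

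Alternatively, let each spin equal $n$ with probability $\vartheta$ and be uniform on the sphere otherwise. We obtain ordering if $\vartheta$ is close to one. We also obtain it for every $\vartheta>0$ if the spins are multiplied by a sufficiently small constant.

### 1.3. Notation

We write $Q_z=z+[0,1)^d$ and $Q=Q_0$. The heat kernel is $G_t$, and $\mathbb B$ is the closed unit ball of $\mathbb R^N$. For a unit vector $n$ and $0<\kappa\le1$ we define the convex cap $K(n,\kappa)=\{b\in\mathbb B:b\cdot n\ge\kappa\}$. Note that
$$1-b\cdot n=\tfrac12|b-n|^2+\tfrac12(1-|b|^2).\tag{2}$$
Given $u$, we set
$$\lambda=1-|u|^2,\qquad \mathfrak e=\tfrac12|\nabla u|^2+\tfrac14\lambda^2.$$
The norm of $L^q(\mathbb P)$ is $\|\cdot\|_q$. We write $X(x,t)\prec t^a$ if $\|X(x,t)\|_q\le C_{q,\eta}t^{a+\eta}$ for all $q<\infty$ and $\eta>0$, uniformly in $x$ and $t\ge1$.

The constants $c,C>0$ depend on $d$ and $N$, and on the parameters $\kappa$ or $m$ of the statement at hand. They depend on the law of the spins only in statements about a fixed ordering law.

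## 2. Main results

### 2.1. Assumptions and setting

Throughout, $d\ge3$ and $N\ge2$. A *solution* is the unique bounded mild solution of (1) with measurable data in $\mathbb B$. It stays in $\mathbb B$ and is smooth for positive times. From time one on, each of its derivatives is bounded independently of the data.

Let $(\xi_z)_{z\in\mathbb Z^d}$ be independent with a common law $\mu$ on $\mathbb B$. We consider the solution with $u(\cdot,0)=\xi_z$ on $Q_z$, and set
$$p(t,n,\kappa)=\mathbb P\Big[\inf_Q u(\cdot,t)\cdot n<\kappa\Big].$$
In particular, $p$ bounds the probability that $u(\cdot,t)$ has a zero in $Q$.

**Definition 1.** The law $\mu$ is *ordering* if there are a unit vector $n$, $\kappa\in(0,1)$, and $c>0$ such that $p(t,n,\kappa)\le\exp(-t^c)$ for all large $t$.

The following smoothness condition is used only for lower bounds.

**(S)** For every skew-symmetric matrix $J$ there is $S_J\in L^2(\mu)$ such that $\int J\xi\cdot\nabla f\,d\mu=\int fS_J\,d\mu$ for all $f\in C^1(\mathbb R^N)$.

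It holds if $\mu$ has a positive $C^1$ density on a sphere or a closed ball centered at the origin.

### 2.2. Phase ordering

**Theorem 2 (Ordering from a bias).** *Let $m\in(0,1]$. There are $\varepsilon,a_0>0$ depending only on $d,N,m$, and $\sigma=\sigma(d)>0$, with the following property. Suppose that $\mathbb E[\xi_0\cdot n]\ge m$ for a unit vector $n$. Then*
$$p(t,n,m/8)\le\exp(-t^\sigma)\qquad\text{for all large }t$$
*in each of the following two cases:*

*(a) $\mathbb E[(\xi_0\cdot n)_-]\le\varepsilon$;*

*(b) the spins $\xi_z$ are replaced by $a\xi_z$ with $0<a\le a_0$.*

*Moreover, the set of ordering laws is open in the weak topology.*

**Remark 3.** Suppose that $\mathbb P[\xi_0\cdot n<0]>0$. Then Lemma 6(b),(c) below shows that $u\cdot n<0$ on a set of positive density at every finite time. Thus the solution never becomes a uniformly small perturbation of its limit.

### 2.3. Optimal relaxation rates and fluctuations

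**Theorem 4 (Rate of convergence).** *Let $\mu$ be ordering. There is a deterministic unit vector $u_\infty$ such that almost surely $u(\cdot,t)\to u_\infty$ locally uniformly. For all $x$ and $t\ge1$,*
$$|u(x,t)-u_\infty|\le\mathcal C(x,t)\,t^{-d/4},\qquad\mathbb E\big[\exp(\mathcal C(x,t)^c/C)\big]\le2.$$

**Theorem 5 (Gaussian spin waves).** *Let $\mu$ be ordering. There is a symmetric matrix $\Sigma\ge0$ with $\Sigma u_\infty=0$ such that the following holds.*

*(a) As $T\to\infty$, the finite-dimensional distributions of $T^{d/4}(u(\sqrt Tx,Tt)-u_\infty)$, $t>0$, converge to those of the centered Gaussian field with covariance $G_{t+t'}(x-x')\Sigma$.*

*(b) Uniformly in $x$, as $t\to\infty$,*
$$1-u_\infty\cdot\mathbb E[u(x,t)]=\frac{\operatorname{tr}\Sigma+O(t^{-c})}{2(8\pi t)^{d/2}},\qquad \mathbb E[\mathfrak e(x,t)]=\frac{d\operatorname{tr}\Sigma+O(t^{-c})}{8t\,(8\pi t)^{d/2}}.$$

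*(c) If (S) holds, then $\Sigma$ is positive definite on the orthogonal complement of $u_\infty$. In particular, the rate in Theorem 4 is optimal.*

## 3. Strategy and intermediate results

### 3.1. Deterministic estimates

Every component of $u$ solves the linear equation $(\partial_t-\Delta)v=\lambda v$, where $0\le\lambda\le1$. If $X$ is the Brownian motion generated by $\Delta$, we therefore have
$$u(x,t)=\mathbf E_x\Big[e^{\int_0^t\lambda(X_r,t-r)\,dr}\,u(X_t,0)\Big].\tag{3}$$
The potential $\lambda$ solves the damped equation
$$(\partial_t-\Delta+2)\lambda=2\lambda^2+2|\nabla u|^2.\tag{4}$$
The next two lemmas are proved in the appendix.

**Lemma 6 (Comparison of solutions).** *Let $u,u'$ be solutions and $D=u-u'$.*

*(a) We have $(\partial_t-\Delta)|D|\le\frac12(\lambda+\lambda')|D|$. In particular, $|D(t)|\le e^tG_t*|D(0)|$.*

*(b) If $D(0)=0$ on $B_R(x)$ and $R\ge4t$, then $|D(x,t)|\le Ce^{-R/4}$.*

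*(c) If $u(0)$ takes values in $K(n,\kappa)$, then so does $u(t)$.*

*(d) If both data take values in $K(n,\kappa)$, then $|D(t)|\le C(G_t*|D(0)|)^{\kappa/2}$.*

By (a), changing the spins on a set $Y\subset\mathbb Z^d$ changes $u(x,t)$ by at most $\sum_{y\in Y}\phi_t(x-y)$, where $\phi_t=\min\{2,2e^tG_t*1_Q\}$. The computation behind (b) gives
$$\phi_t(x)\le Ce^{-|x|/4}\qquad\text{for }|x|\ge5t,\ t\ge1.\tag{5}$$

**Lemma 7 (Regularity of nearly constant solutions).** *There is $\alpha_0>0$ with the following property. If $u(0)$ takes values in $K(n,1-\alpha^2)$ with $\alpha\le\alpha_0$, then for $t\ge1$*
$$t^{1/2}|\nabla u|+t|\partial_tu|+t^{3/2}|\nabla\partial_tu|\le C\alpha,\qquad t\lambda\le C\alpha^2.$$
*For an arbitrary solution, if $s\ge C$ and $\delta:=\sup_{B_{20s}}(1-u(\cdot,s)\cdot n)\le\alpha_0^2$, then*
$$\lambda\le C\delta/s+Ce^{-s}\qquad\text{on }Q\times[2s,4s].\tag{6}$$

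Our main deterministic result says that a nearly constant solution absorbs any perturbation of finite mass in polynomial time. Neither the size nor the topology of the perturbation is restricted.

**Proposition 8 (Erosion of defects).** *There is $\alpha_1\in(0,\frac12]$ with the following property. Let $u,\tilde u$ be solutions such that $\tilde u(0)$ takes values in $K(n,1-\alpha_1^2)$ and $M=\|u(0)-\tilde u(0)\|_{L^2}^2<\infty$. Then*
$$\|u(t)-\tilde u(t)\|_{L^\infty}^{d+2}\le CMt^{-1/4}\qquad\text{for }t\ge4.$$

Both solutions may have infinite energy, so we use a relative energy. Such functionals appear in weak–strong uniqueness proofs for the Landau–Lifshitz equation, see Dumas and Sueur [8]. The new point is a bound that grows only like a small power of $t$. For $d\ge3$ this growth is subcritical, and the regularity argument of Struwe [20] and Chen and Struwe [6] then excludes defects.

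### 3.2. A finite-time criterion for ordering

Proposition 8 requires a thin cap. Averaging over the initial data produces one from any cap.

**Lemma 9 (From a wide cap to a thin cap).** *For $\kappa\in(0,1)$ there are $\gamma\in(0,1)$ and $t_0$, independent of $\mu$, with the following property. For every unit vector $n$ and $t\ge t_0$ there is a deterministic unit vector $n_t$ with $n_t\cdot n\ge\kappa$ and*
$$p(t,n_t,1-t^{-\gamma})\le Ct^d\,p(t^{1/8},n,\kappa)+\exp(-t^{1/5}).$$

An induction over scales, of the type used in [10, 11], then reduces ordering to an estimate at a single time.

**Proposition 10 (Finite-time criterion).** *There are $P,\sigma>0$ depending only on $d$, and for $\kappa\in(0,1)$ there is $s_0(\kappa)$ independent of $\mu$, with the following property. If $p(s,n,\kappa)\le s^{-P}$ for some $s\ge s_0(\kappa)$, then $p(t,n,\kappa/2)\le\exp(-t^\sigma)$ for all large $t$.*

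### 3.3. Sensitivity estimates

To obtain optimal rates, we estimate the effect of resampling one spin, as Gloria and Otto [12] do for the coefficients in stochastic homogenization. While defects are present, this effect may grow exponentially. However, it spreads at most ballistically, and the defects leave the corresponding space-time cone after a random time with stretched exponential tails.

Let $\Gamma_t(x)=t^{-d/2}(1+|x|/\sqrt t)^{-d-2}$. Then $G_t\le C\Gamma_t$, and splitting the convolution integral at $|y|=|x|/2$ gives
$$\Gamma_r*\Gamma_s\le C\Gamma_{r+s}.\tag{7}$$

**Proposition 11 (Sensitivity and fluctuation bounds).** *Let $\mu$ be ordering, and let $u^y$ be the solution with $\xi_y$ replaced by an independent copy. For $t\ge1$ and $q\ge2$,*
$$\|u(x,t)-u^y(x,t)\|_q\le Cq^C\,\Gamma_t(x-y).\tag{8}$$
*Consequently, $u^\circ=u-\mathbb Eu$ satisfies, for $\psi\in L^1\cap L^2$,*
$$\|u^\circ(x,t)\|_q\le Cq^Ct^{-d/4},\qquad\Big\|\int\psi\,u^\circ(\cdot,t)\Big\|_q\le Cq^C\|\psi\|_{L^2},\tag{9}$$
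$$\big|\mathbb E[u^\circ(x,t)\otimes u^\circ(x',t)]\big|\le C\Gamma_t(x-x').\tag{10}$$

The systematic error is of higher order.

**Lemma 12 (Systematic error).** *If $\mu$ is ordering, there is a unit vector $u_\infty$ such that $\lambda\prec t^{-1-d/2}$ and $\mathbb Eu-u_\infty\prec t^{-d/2}$.*

## 4. Proof of the main results

### 4.1. Ordering

*Proof of Theorem 2.* We verify the criterion of Proposition 10 with $\kappa=m/4$. Let $f$ take i.i.d. values in $[-1,1]$ with mean at least $m$ on the cubes $Q_z$. Hoeffding's inequality and the bound $|\nabla G_s*f|\le Cs^{-1/2}$ give
$$\mathbb P\Big[\inf_QG_s*f<\tfrac34m\Big]\le\exp(-cs^{d/2})\qquad\text{for }s\ge C.\tag{11}$$

**Part a.** Let $v=u\cdot n$. By (3),
$$v(s)\ge G_s*v(0)_+-e^sG_s*v(0)_-.$$
We apply (11) to the first term. For the second, we use Markov's inequality and $\mathbb E\sup_QG_s*v(0)_-\le C\varepsilon$. This yields
$$p(s,n,m/4)\le\exp(-cs^{d/2})+Ce^s\varepsilon.$$
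It remains to choose $s$ large and then $\varepsilon$ small.

**Part b.** Let $\tau=\frac12\log(1/a)$. Since $|u|\le ae^t$, we have $|u(\tau)|\le\sqrt a$, and the weight in (3) at time $\tau$ lies in $[(1-\frac a2)e^\tau,e^\tau]$. Hence
$$v(\tau)\ge\sqrt a\,\big(G_\tau*f-\tfrac a2\big),\qquad\text{where }f=\xi_z\cdot n\text{ on }Q_z.$$
By (11), for small $a$ we have $v(\tau)\ge\frac m2\sqrt a$ on $B_{5\tau}$, except on an event of probability at most $C\tau^d\exp(-c\tau^{d/2})$.

Outside this event, let $u'$ be the solution started at time $\tau$ from $u(\tau)$ in $B_{5\tau}$ and from $\sqrt a\,n$ elsewhere. The function $y=\frac2mu'\cdot n$ satisfies $y\ge\sqrt a\ge|u'|$ at time $\tau$. By (3), the inequality $y\ge|u'|$ persists. Therefore $(\partial_t-\Delta)y\ge(1-y^2)y$, and comparison with the ODE gives $y(2\tau)^2\ge\frac12$.

By Lemma 6(b), $|u-u'|\le Ce^{-\tau}$ on $Q\times\{2\tau\}$. We conclude that $p(2\tau,n,m/4)\le C\tau^d\exp(-c\tau^{d/2})$, which suffices for small $a$.

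**Part c: Openness.** Let $\mu$ be ordering with parameters $n,\kappa$. Fix $s\ge s_0(\kappa/2)$ with $p(s,n,\kappa)<s^{-P}$. By Lemma 6(a), the event $\{\inf_Qu(s)\cdot n\le\kappa/2\}$ is closed in $\mathbb B^{\mathbb Z^d}$. By the portmanteau theorem, its probability remains below $s^{-P}$ for laws near $\mu$. Proposition 10 applies to these laws. ∎

### 4.2. The convergence rate

*Proof of Theorem 4.* By (9) and Lemma 12, $\|u(x,t)-u_\infty\|_q\le Cq^Ct^{-d/4}$ for all $q\ge2$. This is equivalent to the stated moment bound.

Since $u$ is Lipschitz for $t\ge1$, we may cover $B_R\times[k,k+1]$ by a net of mesh $k^{-d}$. The supremum of $|u-u_\infty|$ on this set is therefore $\prec k^{-d/4}$. The Borel–Cantelli lemma gives almost sure convergence. ∎

### 4.3. The fluctuations

*Proof of Theorem 5.* **Step 1: Linearization.** Write $u-u_\infty=u^\perp-\chi u_\infty$ with $\chi=1-u\cdot u_\infty$. Then $(\partial_t-\Delta)u^\perp=\lambda u^\perp$. Theorem 4, Lemma 12, and (2) give
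$$\lambda u^\perp\prec t^{-1-3d/4},\qquad|\nabla^k\chi|+|\nabla^k\mathbb Eu^\perp|\prec t^{-d/2-k/2}\quad(k=0,1).$$
The case $k=1$ follows from the case $k=0$ by Duhamel's formula on $[t/2,t]$.

Let $T$ be large, let $t/T$ lie in a fixed compact subset of $(0,\infty)$, and let $s\in[T^{2/5},2T^{2/5}]$. Define the stationary field
$$Z_z=\int_{Q_z}(u^\perp-\mathbb Eu^\perp)(\cdot,s).$$
We claim that for $k=0,1$,
$$\Big\|\nabla^k(u-u_\infty)(x,t)-\sum_z\nabla^kG_t(x-z)\,Z_z\Big\|_2\le CT^{-d/4-k/2-c}.\tag{12}$$
Indeed, apply Duhamel's formula on $[s,t]$ to $u^\perp-\mathbb Eu^\perp$. The source contributes
$$\prec T^{-k/2}s^{-3d/4}\le T^{-k/2-3d/10}.$$
In the remaining term, replace $\nabla^kG_{t-s}(x-\cdot)$ by $\nabla^kG_t(x-z)$ on each $Q_z$. By (9), this costs at most $CT^{-d/4-k/2}(s/T+T^{-1/2})$. This proves (12).

**Step 2: The covariance.** Let $\Sigma_s=\sum_z\mathbb E[Z_0\otimes Z_z]$. This matrix is symmetric and nonnegative, and $\Sigma_su_\infty=0$. By (10),
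$$\sum_z\big(1+|z|/\sqrt s\big)\,\big|\mathbb E[Z_0\otimes Z_z]\big|\le C.$$
The kernels in (12) vary on the scale $\sqrt T\gg\sqrt s$. Hence
$$\mathbb E\big[(u(x,t)-u_\infty)\otimes(u(x',t')-u_\infty)\big]=G_{t+t'}(x-x')\Sigma_s+O(T^{-d/2-c}).\tag{13}$$
The left-hand side does not depend on $s$. Taking $x=x'$ and $t=t'=T$, we find $|\Sigma_{s'}-\Sigma_s|\le Cs^{-c}$ for $s\le s'\le2s$. Thus $\Sigma_s=\Sigma+O(s^{-c})$ for some matrix $\Sigma$.

The first formula in (b) now follows from (2), (13), and Lemma 12. The second follows in the same way from (12) with $k=1$, since $\int|\nabla G_t|^2=\frac d{4t}(8\pi t)^{-d/2}$.

**Step 3: Asymptotic normality.** By (12), it suffices to consider sums $\sum_{|z|\le T}\psi(z)\cdot Z_z$ with $|\psi(z)|\le CT^{-d/4}e^{-c|z|^2/T}$. Their variance converges by Step 2, and we may assume that the limit is positive.

By Lemma 6(b), conditioning $Z_z$ on the spins $\xi_y$ with $|y-z|\le5s$ changes it by at most $Ce^{-s}$. Make this replacement, and group the sites into cubes $\Lambda$ of side $\lceil11s\rceil$. The partial sums $W_\Lambda$ have a dependency graph of degree at most $3^d$. By (9), $\|W_\Lambda\|_4\le C\|\psi\|_{\ell^2(\Lambda)}$. Since $\|\psi\|_{\ell^2}\le C$ and $\|\psi\|^2_{\ell^2(\Lambda)}\le CT^{-d/10}$, we obtain
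$$\sum_\Lambda\mathbb E|W_\Lambda|^3+\Big(\sum_\Lambda\mathbb E|W_\Lambda|^4\Big)^{1/2}\longrightarrow0.$$
For centered variables with a dependency graph of bounded degree and total variance bounded below, a constant times this expression bounds the Wasserstein distance of the normalized sum from the normal law [19, Section 3]. This proves (a).

**Step 4: Nondegeneracy.** We use a Cramér–Rao argument. Let $b\perp u_\infty$ be a unit vector, and set
$$J=b\otimes u_\infty-u_\infty\otimes b,\qquad F=\int_Qb\cdot u(\cdot,s).$$
Rotating all spins by $e^{\theta J}$ rotates the solution. Differentiation in $\theta$ gives
$$\int_Qu_\infty\cdot u(\cdot,s)=\sum_yJ\xi_y\cdot\nabla_{\xi_y}F,$$
and the sum converges absolutely by Lemma 6(a). We take expectations and use (S), which also gives $\mathbb ES_J(\xi_0)=0$. Along increasing cubes $\Lambda$, we get
$$\mathbb E\int_Qu_\infty\cdot u(\cdot,s)=\lim_\Lambda\frac1{|\Lambda|}\,\mathbb E\Big[\sum_{z\in\Lambda}b\cdot Z_z\sum_{y\in\Lambda}S_J(\xi_y)\Big]\le(b\cdot\Sigma_sb)^{1/2}\|S_J\|_{L^2(\mu)}.$$
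The left-hand side tends to one as $s\to\infty$. Hence $b\cdot\Sigma b>0$. ∎

## 5. Erosion of defects

*Proof of Proposition 8.* Let $\alpha=\alpha_1\le\alpha_0$ be small. Set $D=u-\tilde u$ and $\zeta=\lambda-\tilde\lambda$, so that $|D|\le2$ and $|\zeta|\le2|D|$. The difference $D$ solves a linear parabolic system with bounded coefficients that are smooth for positive times. Hence $D\in C^1([1,\infty);H^k)$ for all $k$, and $\|D(1)\|_{H^1}^2\le CM$.

**Step 1: The relative energy.** We have
$$\partial_tD=\Delta D+\zeta u+\tilde\lambda D,\qquad\partial_t\zeta=-2u\cdot\partial_tD-2g,\qquad g:=D\cdot\partial_t\tilde u.$$
Therefore $H=\int\frac12|\nabla D|^2+\frac14\zeta^2$ satisfies
$$H'=\int-|\partial_tD|^2+\tilde\lambda D\cdot\partial_tD-\zeta g.\tag{14}$$
A direct estimate of the last term would lose a power of $t$. Instead, we use $1=|u|^2+\zeta+\tilde\lambda$ and the equation for $D$ to write
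$$\zeta=u\cdot(\partial_tD-\Delta D-\tilde\lambda D)+\zeta^2+\zeta\tilde\lambda.$$
An integration by parts yields
$$\int\zeta g=\int g\,u\cdot\partial_tD+\nabla(gu):\nabla D-\tilde\lambda g\,u\cdot D+g\zeta^2+g\zeta\tilde\lambda.\tag{15}$$
By Lemma 7 and $|\nabla u|\le|\nabla D|+C\alpha t^{-1/2}$, we have
$$\tilde\lambda\le\frac{C\alpha}t,\qquad|g|\le\frac{C\alpha|D|}t,\qquad|\nabla(gu)|\le C\alpha\Big(\frac{|\nabla D|}t+\frac{|D|}{t^{3/2}}\Big).$$
Insert these bounds into (14) and (15), and apply Young's inequality. For small $\alpha$ this gives
$$H'\le-\tfrac12\|\partial_tD\|_{L^2}^2+C\alpha\Big(\frac Ht+\frac{\|D\|_{L^2}^2}{t^2}\Big).$$
On the other hand,
$$\frac d{dt}\frac{\|D\|_{L^2}^2}{4t}\le\tfrac12\|\partial_tD\|_{L^2}^2-\frac{\|D\|_{L^2}^2}{8t^2}.$$
For small $\alpha$, the sum $\mathcal E=H+\|D\|_{L^2}^2/(4t)$ thus satisfies $\mathcal E'\le\mathcal E/(4t)$. We conclude that
$$\mathcal E(t)\le CMt^{1/4}\qquad\text{for }t\ge1.\tag{16}$$

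**Step 2: A gradient bound.** We follow the argument of [6, 20]. From (1) and (4),
$$(\partial_t-\Delta)\mathfrak e\le2\lambda|\nabla u|^2-\lambda^2+\lambda^3\le2|\nabla u|^4+\tfrac12\lambda^4\le8\mathfrak e^2.\tag{17}$$
Moreover, $r\mapsto(T-r)\,(G_{T-r}*\mathfrak e(r))(x)$ is nonincreasing on $(0,T)$ for every $x$ and $T$. This is the monotonicity formula of [6]. With $G=G_{T-r}(\cdot-x)$, the derivative equals
$$-\int\Big((T-r)\,|\partial_ru+\nabla\log G\cdot\nabla u|^2+\tfrac14\lambda^2\Big)G.$$

Let $t\ge4$, and let $r_0$ maximize $(r-\frac t2)\|\mathfrak e(r)\|_{L^\infty}$ on $[\frac t2,t]$. Suppose that the maximum is at least $2$. Then $\tau=\|\mathfrak e(r_0)\|_{L^\infty}^{-1}$ satisfies $\tau\le\frac12(r_0-\frac t2)$, so $\mathfrak e\le2/\tau$ on the time interval $[r_0-\tau,r_0]$. By (17) and monotonicity,
$$e^{-16}\le\tau\|G_\tau*\mathfrak e(r_0-\tau)\|_{L^\infty}\le(r_0-\tfrac t4)\,\|G_{r_0-t/4}*\mathfrak e(\tfrac t4)\|_{L^\infty}.$$
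We have $\mathfrak e\le2\tilde{\mathfrak e}+|\nabla D|^2+\frac12\zeta^2$. By Lemma 7 and (16), the right-hand side is therefore at most
$$C\alpha^2+CMt^{5/4-d/2}\le C\alpha^2+CMt^{-1/4},$$
where we used $d\ge3$. This is a contradiction if $\alpha$ is small and $Mt^{-1/4}\le c$. In that case, $\mathfrak e(t)\le4/t$.

**Step 3: Conclusion.** If $Mt^{-1/4}>c$, the assertion follows from $|D|\le2$. Otherwise, Step 2 and Lemma 7 give $|\nabla D(t)|\le Ct^{-1/2}$. By interpolation and (16),
$$\|D(t)\|_{L^\infty}^{d+2}\le C\|\nabla D(t)\|_{L^\infty}^d\|D(t)\|_{L^2}^2\le CMt^{5/4-d/2}\le CMt^{-1/4}.\qquad∎$$

## 6. The multiscale argument

### 6.1. Averaging inside a cap

*Proof of Lemma 9.* Let $s=t^{1/8}$, and let $\Pi$ be the nearest-point projection onto $K(n,\kappa)$. Let $w$ be the solution started at time $s$ from $\Pi u(s)$. It is stationary under integer translations and stays in $K(n,\kappa)$.

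Outside an event of probability $Ct^dp(s,n,\kappa)$, we have $w(s)=u(s)$ on $B_{5t}$. Then $|u-w|\le Ce^{-t}$ on $Q\times\{t\}$ by Lemma 6(b). It thus suffices to study $w$.

**Step 1: Concentration.** Fix $x$, and set
$$b_y=(G_{t-s}*\phi_s)(x-y),\qquad\rho(\xi,\xi')=\sum_yb_y1_{\xi_y\ne\xi'_y}.$$
Since $\Pi$ is a contraction, Lemma 6(d) shows that two spin configurations give values of $w(x,t)$ that differ by at most $C\rho(\xi,\xi')^{\kappa/2}$. By (5), $\|\phi_s\|_{L^1}\le Cs^d$. Hence
$$\sum_yb_y^2\le Cs^{2d}t^{-d/2}\le Ct^{-3/4}.$$
The bounded differences inequality [16] implies that for every closed set $\mathcal A$ of configurations,
$$\mathbb P[\mathcal A]\;\mathbb P[\rho(\xi,\mathcal A)\ge r]\le\exp\Big(-\frac{r^2}{2\sum_yb_y^2}\Big).$$
Apply this with $r=t^{-1/4}$ to the sets on which a component of $w(x,t)$ is at most, or at least, its median. Since $w$ is bounded, we obtain
$$\mathbb P\big[|w(x,t)-\mathbb Ew(x,t)|>Ct^{-\kappa/8}\big]\le C\exp(-ct^{1/4}).\tag{18}$$

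**Step 2: The mean.** Write $\langle f\rangle=\mathbb E\int_Qf$. In this step, $\lambda$ and $\mathfrak e$ refer to $w$. By stationarity, (1), and (4),
$$\partial_r\langle w\cdot n\rangle\ge\kappa\langle\lambda\rangle,\qquad\partial_r\langle\lambda\rangle\ge2\langle|\nabla w|^2\rangle-2\langle\lambda\rangle,\qquad\partial_r\langle\mathfrak e\rangle=-\langle|\partial_rw|^2\rangle.$$
The first two relations give $\int_{s+1}^\infty\langle\mathfrak e\rangle\,dr\le C$. The third then gives $\langle\mathfrak e(t)\rangle\le C/t$. Since $\mathbb Ew(\cdot,t)$ is Lipschitz, Poincaré's inequality and interpolation yield
$$\sup_Q|\mathbb Ew(\cdot,t)-\langle w(t)\rangle|\le Ct^{-1/(d+2)}.$$

Let $2\gamma=\min\{\frac\kappa8,\frac1{d+2}\}$, and use (18) on a net of mesh $1/t$ in $Q$. We get $\sup_Q|w(t)-\langle w(t)\rangle|\le Ct^{-2\gamma}$, except with probability $Ct^d\exp(-ct^{1/4})$. Together with $\langle\lambda(t)\rangle\le Ct^{-1/2}$, this implies $|\langle w(t)\rangle|\ge1-Ct^{-2\gamma}$. The lemma follows with $n_t=\langle w(t)\rangle/|\langle w(t)\rangle|$. ∎

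### 6.2. Induction over scales

*Proof of Proposition 10.* Set $A=8(d+2)$.

**Step 1: One change of scale.** Let $s\ge C$, $t\ge s^A$, and $1-\alpha_1^2+1/s\le\theta\le1$. We claim that for every unit vector $n$,
$$p(t,n,\theta-3/s)\le\big(Ct^dp(s,n,\theta)\big)^{\lceil s\rceil}.\tag{19}$$

Call a site $z$ *bad* if $\inf_{Q_z}u(s)\cdot n<\theta-1/s$. Let $u_z$ be the solution in which all spins $\xi_y$ with $|y-z|>5s$ are replaced by zero. By Lemma 6(b), $|u-u_z|\le\frac1{2s}$ on $Q_z\times\{s\}$. If $z$ is bad, the event
$$\Big\{\inf_{Q_z}u_z(s)\cdot n<\theta-\tfrac1{2s}\Big\}$$
therefore occurs, and this event has probability at most $p(s,n,\theta)$. Such events are independent for sites at mutual distances larger than $10s$. Hence the right-hand side of (19) bounds the probability that $B_{6t}$ contains $\lceil s\rceil$ bad sites separated in this way.

On the complementary event, $B_{6t}$ contains at most $Cs^{d+1}$ bad sites. We start two solutions at time $s$. The first, $u'$, has data $u(s)$ in $B_{5t}$ and $n$ elsewhere. The second, $\tilde u$, has as data the projection of $u'(s)$ onto $K(n,\theta-1/s)$. These data differ only on bad cubes. By Proposition 8,
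$$\|u'(t)-\tilde u(t)\|_{L^\infty}^{d+2}\le Cs^{d+1-A/4}=Cs^{-d-3}\le s^{-d-2}.$$
By Lemma 6, we also have $\tilde u(t)\cdot n\ge\theta-1/s$, and $|u(t)-u'(t)|\le1/s$ on $Q$. Thus $u(t)\cdot n\ge\theta-3/s$ on $Q$, which proves (19).

**Step 2: Iteration.** Set $P_0=dA^2+1$ and $\sigma=A^{-2}$. Suppose that $r\ge C$, $1-\alpha_1^2/2\le\theta\le1$, and $p(r,n,\theta)\le r^{-P_0}$. Define
$$r_k=r^{A^k},\qquad\theta_0=\theta,\qquad\theta_{k+1}=\theta_k-3/r_k.$$
If $p(r_k,n,\theta_k)\le r_k^{-P_0}$, then (19) gives, for $t\in[r_{k+1},r_{k+2}]$,
$$p(t,n,\theta_{k+1})\le(C/r_k)^{r_k}\le e^{-r_k}\le\min\{r_{k+1}^{-P_0},\exp(-t^\sigma)\}.$$
By induction, $p(t,n,\theta-6/r)\le\exp(-t^\sigma)$ for all $t\ge r^A$.

**Step 3: Conclusion.** Set $P=8(P_0+d+1)$ and $r=s^8$. For $s\ge s_0(\kappa)$, the hypothesis and Lemma 9 give $p(r,n_r,1-r^{-\gamma})\le r^{-P_0}$. We apply Step 2 with the direction $n_r$. Since $n_r\cdot n\ge\kappa$, identity (2) shows that
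$$K(n_r,1-r^{-\gamma}-6/r)\subset K(n,\kappa/2)$$
for large $r$. This completes the proof. ∎

## 7. Sensitivity estimates and the systematic error

*Proof of Proposition 11.* **Step 1: A first bound on $\lambda$.** Since $\mu$ is ordering, Lemma 9 gives $p(s,n_s,1-s^{-\gamma})\le\exp(-s^c)$ for large $s$. Take a union bound over the cubes meeting $B_{20s}$, and apply (6). With $\beta=\gamma/2$, we obtain for all $t\ge1$
$$\mathbb P\big[\lambda(x,r)>r^{-1-\beta}\text{ for some }(x,r)\in Q\times[t,2t]\big]\le C\exp(-t^c).\tag{20}$$

**Step 2: Proof of (8).** By stationarity we may take $y=0$. Let $D=u-u^0$, and let $t_*\ge1$ be the smallest power of two such that
$$\max\{\lambda,\lambda^0\}(x,t)\le t^{-1-\beta}\qquad\text{whenever }t\ge t_*\text{ and }|x|\le5t.$$
By (20) and a union bound, $\mathbb P[t_*>t]\le C\exp(-t^c)$. Hence $\|t_*^{d+1}\|_q\le Cq^C$.

For all $t\ge1$, (5) gives $|D(t)|\le\phi_t\le Ct^{d+1}\Gamma_t$. For $t\ge t_*$, we use Lemma 6(a), bounding $|D|$ by (5) outside the cone. This yields
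$$(\partial_t-\Delta)|D|\le t^{-1-\beta}|D|+Ce^{-|x|/4}1_{|x|>5t}\le t^{-1-\beta}|D|+Ct^{-2}\Gamma_t.$$
Both $t^{-1-\beta}$ and $t^{-2}$ are integrable at infinity. Duhamel's formula from time $t_*$ and (7) therefore show that $|D(t)|\le Ct_*^{d+1}\Gamma_t$ for all $t\ge1$. This proves (8).

**Step 3: Proof of (9) and (10).** Let $F$ be a function of the spins, and reveal the spins one at a time. The increment of the Doob martingale of $F$ at the site $y$ is a conditional expectation of $F-F^y$. Burkholder's inequality [5], Minkowski's inequality, and the orthogonality of the increments give
$$\|F-\mathbb EF\|_q^2\le Cq^2\sum_y\|F-F^y\|_q^2,\qquad|\operatorname{Cov}(F,\tilde F)|\le\sum_y\|F-F^y\|_2\|\tilde F-\tilde F^y\|_2.$$
We insert (8). The bounds (9) follow from
$$\sum_y\Gamma_t(x-y)^2\le Ct^{-d/2},\qquad\sum_y(\Gamma_t*|\psi|)(y)^2\le C\|\psi\|_{L^2}^2,$$
and (10) follows from (7). ∎

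*Proof of Lemma 12.* Suppose that $\lambda\prec t^{-1-\beta}$ for some $\beta\in(0,\frac d2]$. By (20), this holds for some small $\beta$.

The function $\mathbb Eu$ is $\mathbb Z^d$-periodic and solves $(\partial_t-\Delta)\mathbb Eu=\mathbb E[\lambda u]$. Its cell average has an integrable time derivative, and thus converges to a vector $u_\infty$. The heat flow damps periodic functions of mean zero exponentially. Hence
$$\mathbb Eu-u_\infty\prec t^{-\beta}.$$
By (9), $u-u_\infty\prec t^{-\min\{\beta,d/4\}}$. Since $\lambda\to0$, it follows that $|u_\infty|=1$. Identity (2) now gives
$$1-u\cdot u_\infty\prec t^{-\beta'},\qquad\beta'=\min\{2\beta,\,1+\beta,\,d/2\}.$$

Using a net of mesh $t^{-d}$, we get the same bound for $\delta=\sup_{B_{20t}}(1-u(t)\cdot u_\infty)$. In particular, $\mathbb P[\delta>\alpha_0^2]$ decays faster than any power of $t$. By (6) and stationarity, $\lambda\prec t^{-1-\beta'}$. After finitely many repetitions we reach $\beta=d/2$. ∎

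## Appendix A. Auxiliary results from parabolic theory

*Proof of Lemma 6.* Part (a) follows from Kato's inequality and the identity
$$\lambda u-\lambda'u'=\tfrac12(\lambda+\lambda')D-\tfrac12\big((u+u')\cdot D\big)(u+u').$$
For (b), note that $e^t\int_{|y|\ge R}G_t\le2^{d/2}e^{t-R^2/(8t)}\le2^{d/2}e^{-R/4}$. Part (c) follows from (3).

For (d) we use the height in the cap as a supersolution, an idea familiar from harmonic maps into hemispheres [15]. Let $h=u\cdot n-\kappa/2\in[\kappa/2,1]$ and $q=(1-\kappa/2)^{-1}$. Then
$$(\partial_t-\Delta)h=\lambda\,u\cdot n\ge q\lambda h.$$
The Feynman–Kac formula gives $\mathbf E_x[\exp(q\int_0^t\lambda)]\le2/\kappa$, and the same holds for $\lambda'$. By (a),
$$|D(x,t)|\le\mathbf E_x\Big[e^{\frac12\int_0^t(\lambda+\lambda')}\,|D(X_t,0)|\Big].$$
We conclude by Hölder's inequality with exponents $2q$, $2q$, $2/\kappa$, and the bound $|D|\le2$. ∎

*Proof of Lemma 7.* By Lemma 6(c) and (2), we have $|u-n|\le\sqrt2\alpha$ and $\lambda\le2\alpha^2$ at all times. Define the continuous functions
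$$X(T)=\sup_{1\le t\le T}\max_{1\le k\le3}t^{k/2}\|\nabla^ku(t)\|_{L^\infty},\qquad Y(T)=\sup_{1\le t\le T}\max_{0\le k\le2}t^{1+k/2}\|\nabla^k\lambda(t)\|_{L^\infty}.$$
Interior estimates for $u-n$ and for (4) give $X(2)\le C\alpha$ and $Y(2)\le C\alpha^2$. For $t\ge2$,
$$\nabla^ku(t)=\nabla^kG_{t/2}*(u(\tfrac t2)-n)+\int_{t/2}^t\nabla G_{t-r}*\nabla^{k-1}(\lambda u)(r)\,dr.$$
Hence $X\le C\alpha+CY(1+X)$. Duhamel's formula for (4) from time one carries the damping factor $e^{-2(t-r)}$ and gives $Y\le C(\alpha^2+X^2+Y^2)$.

For small $\alpha$, a continuity argument yields $X\le C\alpha$ and $Y\le C\alpha^2$ for all $T$. The bounds on $\partial_tu$ and $\nabla\partial_tu$ follow from (1).

To obtain (6), replace $u(s)$ by $n$ outside $B_{20s}$. Apply the first part with $\alpha^2=\delta$ to the resulting solution, and compare it with $u$ by Lemma 6(b). ∎
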